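# Quantum vortex creep: exact criterion for a minimum between Hall and dissipative tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how the instanton action of a vortex in a cubic pinning well depends on the purity parameter $\omega_0\tau_r$ when Hall and viscous forces act together. We prove that the relaxation rate has at most one minimum, at every temperature and for every ratio $\kappa$ of the two curvatures of the well. The minimum is flat only where escape is purely thermal. At zero temperature it exists if and only if $\kappa<\pi^2\zeta(3)/5\zeta(5)=2.288\ldots$, whereas the existing analytic formulas put the threshold at $\kappa=1$. Above the threshold, friction of any strength enhances tunneling. We also obtain the exact threshold at finite temperature, exclude a first-order crossover to thermal activation, and bound the depth of the minimum.

PACS number(s): 74.60.Ge

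---

The magnetization of a type-II superconductor decays because vortices leave their pinning sites. For thermal activation over a barrier $U_0$, the normalized relaxation rate is $Q=k_BT/U_0$. In the cuprates $Q$ stays finite as $T\to0$, which is attributed to tunneling [1]. The rate is then $Q=\hbar/S_{\rm cl}$, where $S_{\rm cl}$ is the instanton action. This action depends on the vortex dynamics through $\omega_0\tau_r$, the product of the level spacing in the core and the quasiparticle relaxation time [2].

Blatter et al. [3] treated the dissipative limit $\omega_0\tau_r\ll1$, and Feigel'man et al. [4] the Hall limit $\omega_0\tau_r\gg1$. Kim and Shin [5] solved the intermediate problem numerically for a cubic well. They found a minimum of $Q$ versus $\omega_0\tau_r$ for four values of the curvature ratio $\kappa$, including a shallow one for $\kappa=1$. They explained it by a dimensional argument in which weak friction increases the Hall action. Melikidze [6] then solved an inverted parabolic barrier and found $Q$ proportional to its unstable frequency. Later, Kim and Shin [7] extended their numerical work to $T>0$. They also recovered Melikidze's dependence by approximating $Q(0)$ by the rate at the crossover temperature. This formula puts the minimum at $\omega_0\tau_r=(1+\kappa)/(1-\kappa)$ and gives none for $\kappa\ge1$, in conflict with Ref. [5]. To our knowledge, it has not been settled when the minimum exists or whether it is unique.

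In this paper we answer both questions for all $\kappa>0$ and $T\ge0$. The instanton is not known in closed form, but we shall not need its form. We show from the equation of motion that its action can have no local minimum as a function of $\omega_0\tau_r$. The shape of the whole curve is then decided at the Hall end, where the instanton is known. As in Refs. [5,7], we neglect the vortex mass and identify $S_{\rm cl}$ with the least action of a nontrivial trajectory with real $u_x$. No further approximation is made.

Let us consider a vortex segment of length $L_c$ in the potential [5]

$$
V=\frac{V_0}{2}\Big[\Big(\frac{u_y}{R}\Big)^2+\kappa\Big(\frac{u_x}{R}\Big)^2-\frac23c_2\Big(\frac{u_x}{R}\Big)^3\Big],\qquad \kappa=c_1\sqrt{1-j/j_c},
$$

where $c_{1,2}$ are of order unity. The Hall and viscous coefficients are $\alpha_0\alpha$ and $\alpha_0\eta$, with $\alpha_0=\pi\hbar n_s$ and [2]

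$$
\alpha=\frac1{1+\gamma^2},\qquad \eta=\frac{\gamma}{1+\gamma^2},\qquad \gamma\equiv\frac1{\omega_0\tau_r}.
$$

We measure displacements in units of $R/c_2$ and time in units of $\alpha_0R^2/V_0$. With Ohmic dissipation [8], the Euclidean action is

$$
S_E=\frac{L_c\alpha_0R^2}{c_2^2}\int d\tau\Big\{-i\alpha\dot u_xu_y+\frac{u_y^2}2+\frac{\kappa u_x^2}2-\frac{u_x^3}3+\frac\eta2\,{\bf u}\cdot|\partial_\tau|{\bf u}\Big\}. \tag{1}
$$

Here $|\partial_\tau|$ multiplies a Fourier component by $|\omega|$. Paths have period $\beta=\hbar V_0/(\alpha_0R^2k_BT)$, and we put $\Omega=2\pi/\beta$. At $T=0$, $\tau$ runs over the real line and $\Omega=0$.

Eliminating $u_y$ leaves an equation for $u=u_x$:

$$
Lu=u^2,\qquad L(\omega)=\kappa+M(\omega), \tag{2}
$$

$$
M=\eta|\omega|+C=\frac{|\omega|(\gamma+|\omega|)}{1+\gamma^2+\gamma|\omega|},\qquad C=\frac{\alpha^2\omega^2}{1+\eta|\omega|}. \tag{3}
$$

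For $\omega>0$, $M$ is increasing and convex, and $M_\omega=\partial M/\partial\omega$ is concave.

Let $P=\int uLu\,d\tau$ and $J=\int u^3d\tau$. The reduced action is $P/2-J/3$. A solution of Eq. (2) has $P=J$, so its action equals $P^3/6J^2$. Conversely, a minimizer of this quotient solves Eq. (2) once it is scaled so that $P=J$. We show below that a minimizer exists. Hence

$$
S_{\rm cl}=\frac{L_c\alpha_0R^2}{c_2^2}\,I,\qquad I(\gamma)=\min_{J>0}\frac{P^3}{6J^2},\qquad \frac Q{Q_0}=\frac{\kappa^{5/2}}{I}, \tag{4}
$$

where $Q_0^{-1}=\pi n_sL_cR^2\kappa^{5/2}/c_2^2$. The static solution $u=\kappa$ has action $\beta\kappa^3/6$ and describes thermal activation.

To state the results, let $\Omega_c$ be the positive root of $M(\Omega_c)=\kappa$:

$$
\Omega_c=\tfrac12\Big[\sqrt{\gamma^2(1+\kappa)^2+4\kappa}-\gamma(1-\kappa)\Big]. \tag{5}
$$

This is the unstable frequency of Refs. [6,7]. Let $\theta=\Omega/\sqrt\kappa$ be the temperature in units of the Hall-limit crossover temperature. For $0<\theta<1$, define $a>0$ and $\kappa_*(\theta)$ by

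$$
\theta^{-4}=1+240\sum_{n\ge1}\frac{n^3}{e^{2na}-1},\qquad
\kappa_*(\theta)=\frac{\sum_{n\ge1}n^3/\sinh^2na}{\theta^2\sum_{n\ge1}n^5/\sinh^2na}, \tag{6}
$$

and set

$$
\kappa_*(0)=\frac{\pi^2\zeta(3)}{5\zeta(5)}=2.288\ldots \tag{7}
$$

We shall prove three statements for every fixed $\kappa>0$ and $T\ge0$.

**(A)** *The least action is the thermal one exactly on the set $\Theta=\{\gamma\ge0:\Omega\ge\Omega_c(\gamma)\}$.*

**(B)** *There are numbers $0\le\gamma_-\le\gamma_+<\infty$ such that $I$ increases strictly on $[0,\gamma_-]$, is constant on $[\gamma_-,\gamma_+]$, and decreases strictly to zero on $[\gamma_+,\infty)$. If $\Theta$ is empty, as it is at $T=0$, then $\gamma_-=\gamma_+\le1$. Otherwise $[\gamma_-,\gamma_+]=\Theta$.*

**(C)** *One has $\gamma_->0$, so that $Q$ has a minimum below its Hall value, if and only if $\theta<1$ and $\kappa<\kappa_*(\theta)$.*

We begin with some standard properties of the problem (4). For $\gamma>0$,

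$$
M(\omega)=\int_0^\infty\frac{\omega^2}{\omega^2+s^2}\,d\rho(s),\qquad d\rho=\frac{2\eta}\pi\Big(1+\frac{\alpha^2s^2}{1+\eta^2s^2}\Big)ds. \tag{8}
$$

The operator $G_s=s^2/(s^2-\partial_\tau^2)$ has a positive, symmetric decreasing kernel, on the line and on the circle. By the rearrangement inequality for convolutions [9], replacing $u$ by the symmetric decreasing rearrangement of $|u|$ does not decrease $\int uG_su$. It therefore does not increase the quotient (4). For $\gamma=0$ this follows from the Pólya–Szegő inequality.

Moreover, $L\ge{\rm const}\,(1+|\omega|)$ uniformly for bounded $\gamma$. Thus $P$ controls the Sobolev norm $H^{1/2}$, and hence the norms $\|u\|_2$ and $\|u\|_4$. A symmetric decreasing minimizing sequence with $J=1$ then obeys

$$
0\le u\le{\rm const}\,\min(|\tau|^{-1/4},|\tau|^{-1/2}). \tag{9}
$$

By Helly's theorem and dominated convergence, a subsequence converges in $\|\cdot\|_3$. Its limit is a minimizer, since $P$ is weakly lower semicontinuous. We call any symmetric decreasing minimizer with $P=J$ an instanton; its uniqueness will not be needed for $\gamma>0$. Iterating $u=L^{-1}u^2$ bounds it in every $H^k$, uniformly for bounded $\gamma$.

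Write $u=\sum_\omega\hat u(\omega)e^{i\omega\tau}$, where $\omega=n\Omega$ and sums become integrals at $T=0$. Let $f=|\hat u|$. Replacing $\hat u$ by $f$ preserves $P$ and cannot decrease $J$. So $f$ also defines a minimizer, and

$$
L(\omega)f(\omega)=\sum_\nu f(\nu)f(\omega-\nu). \tag{10}
$$

For $T>0$ we write $f_n=f(n\Omega)$, and similarly $L_n$ and $C_n$. We have $f_0\ge f_n$ because $u\ge0$. For an even nonnegative sequence with its maximum at the origin, arranging $f_1,f_2,\dots$ in decreasing order does not decrease $\sum_{k+l+m=0}f_kf_lf_m$ [10]. It strictly lowers $P$ unless they are already so arranged. Hence $f_0\ge f_1\ge f_2\ge\cdots$.

The function $I(\gamma)$ is continuous on $[0,\infty)$. Indeed, by duality,

$$
(6I)^{-1/3}=\sup_h\frac{\int hL^{-1}h\,d\tau}{\|h\|_{3/2}^2}.
$$

By the Hausdorff–Young and Hölder inequalities, the change in this supremum is at most a constant times $(\sum_\omega|\delta(1/L)|^3)^{1/3}$. This tends to zero with $\delta\gamma$, by dominated convergence. Also $M\le|\omega|/\gamma$, so narrow trial functions show that $I\to0$ as $\gamma\to\infty$.

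Let us now prove (A), which concerns $T>0$. We use an identity of the Kazdan–Warner type [11]. Multiply Eq. (2) by

$$
\Omega^{-1}\dot u\sin\Omega\tau+\tfrac13u\cos\Omega\tau
$$

and integrate over a period. The right side is a total derivative. For the solution with coefficients $f_n$, the multiplier has coefficients $\frac12[(n-\frac23)f_{n-1}-(n+\frac23)f_{n+1}]$. Therefore

$$
\sum_{n\ge0}\phi_nf_nf_{n+1}=0,\qquad \phi_n=(n+\tfrac13)L_{n+1}-(n+\tfrac23)L_n. \tag{11}
$$

Here $\phi_0=[M(\Omega)-\kappa]/3$. With $D_n=L_{n+1}-2L_n+L_{n-1}\ge0$, we also have

$$
\phi_n-\phi_{n-1}=nD_n+\tfrac13(L_{n+1}-L_{n-1})>0 .
$$

If $\Omega\ge\Omega_c$, then $\phi_0\ge0$, and Eq. (11) forces $f_1f_2=0$. Since $L_2f_2\ge f_1^2$ by Eq. (10), it follows that $f_1=0$. The instanton is therefore static.

If $\Omega<\Omega_c$, the trial function $1+t\cos\Omega\tau$ changes the logarithm of the quotient by $\frac32[M(\Omega)/\kappa-1]t^2+O(t^4)$, which is negative for small $t$. This proves (A).

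From now on, until the proof of (B) is assembled, we take $\gamma\notin\Theta$, so that the instanton depends on time. Introduce the average

$$
\langle h\rangle=\frac{\sum_\omega hf^2}{\sum_\omega Lf^2},
$$

and let $\langle h\rangle_+$ omit $\omega=0$ from the numerator. We need two virial inequalities:

$$
3\langle\omega M_\omega\rangle\le1, \tag{12}
$$

$$
\langle L\rangle_+\le3\langle\omega M_\omega\rangle+\tfrac14\langle C\rangle. \tag{13}
$$

At $T=0$, stationarity under a dilation of time gives $3\langle\omega M_\omega\rangle=1=\langle L\rangle_+$, so both hold.

To obtain (12) for $T>0$, put $w_s=G_su$, so that $u-w_s=-\ddot w_s/s^2$. Consider

$$
E=\frac{\kappa u^2}2-\frac{u^3}3+\frac12\int d\rho(s)\Big[(u-w_s)^2-\frac{\dot w_s^2}{s^2}\Big],
$$

with the last term replaced by $-\dot u^2/2$ when $\gamma=0$. The integrand is bounded and is $O(s^{-2})$ at large $s$. Differentiation gives $\dot E=\dot u(Lu-u^2)=0$.

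We evaluate $E$ at $\tau=\beta/2$, where $\dot u=\dot w_s=0$ and $u$ is smallest. This smallest value is at most $\kappa$, because $\kappa\int u=\int u^2$. Hence $E\ge0$. On the other hand, integration over a period gives

$$
\beta E=\frac P2-\frac J3-\frac P2\langle\omega M_\omega\rangle=\frac P6\big(1-3\langle\omega M_\omega\rangle\big),
$$

and (12) follows.

Inequality (13) for $T>0$ is equivalent to

$$
\sum_{n\ge1}\big(\psi_n+\tfrac1{12}C_n\big)f_n^2\ge0,\qquad \psi_n=n\Omega M_\omega(n\Omega)-\tfrac13L_n .
$$

Since $\psi_n$ increases with $n$, we may assume $\psi_1<0$, that is,

$$
\kappa>3\Omega M_\omega(\Omega)-M(\Omega). \tag{14}
$$

In Eq. (11), use $f_nf_{n+1}\ge f_{n+1}^2$ in the terms with $\phi_n<0$, which include $n=0$. Use $f_nf_{n+1}\le(f_n^2+f_{n+1}^2)/2$ in the others. The result has the form $\sum_{n\ge1}\chi_nf_n^2\ge0$. Because $\phi_n$ is increasing and $M_\omega$ is concave,

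$$
\chi_n\le\frac{\phi_{n-1}+\phi_n}2=\frac n2(L_{n+1}-L_{n-1})-\frac{L_n}3+\frac{D_n}6\le\psi_n+\frac{D_n}6 .
$$

From Eq. (3),

$$
D_n=\frac{2C_n}{n^2[1+(n-1)\eta\Omega][1+(n+1)\eta\Omega]},
$$

so $\chi_n\le\psi_n+C_n/12$ for $n\ge2$.

It remains to treat $n=1$. If $\phi_1<0$, then $\chi_1=\phi_0\le\psi_1$, since $\Omega M_\omega(\Omega)\ge M(\Omega)$. If $\phi_1\ge0$, then

$$
\chi_1=\phi_0+\tfrac12\phi_1\le\psi_1+\tfrac16\big[M(2\Omega)-M(\Omega)-\kappa\big].
$$

Concavity of $M_\omega$ gives $M(2\Omega)\le2\Omega M_\omega(\Omega)$, so the bracket is negative by (14). This proves (13).

We come now to the main step, which is to show that $I$ has no local minimum outside $\Theta$. Let primes denote $\partial/\partial\gamma$ at fixed $\omega$, and define

$$
z(\omega)=\frac{|\omega|}{1+\gamma^2+\gamma|\omega|}.
$$

This is the ratio of the Fourier amplitudes of $u_y$ and $u_x$. It is an increasing concave function of $|\omega|$, with $z(0)=0$ and $\gamma z<1$.

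At the parameter value $\gamma+t$ we use the trial function $f(1+\sigma tz^2)$, where $\sigma$ is a constant. Call its quotient $\mathcal R(t)$. Then $I(\gamma+t)\le\mathcal R(t)$, with equality at $t=0$.

Let $\mathbb E$ be the normalized average over triples $\omega_1+\omega_2+\omega_3=0$ with weight $f(\omega_1)f(\omega_2)f(\omega_3)$, and put $z_i=z(\omega_i)$. By Eq. (10), $\mathbb E\,h(\omega_1)=\langle hL\rangle$. To second order in $t$,

$$
\frac{P(t)}{P}=1+t\big[\langle M'\rangle+2\sigma\langle z^2L\rangle\big]+t^2\big[\tfrac12\langle M''\rangle+2\sigma\langle z^2M'\rangle+\sigma^2\mathbb E z_1^4\big],
$$

$$
\frac{J(t)}{J}=1+3\sigma t\langle z^2L\rangle+3\sigma^2t^2\,\mathbb E z_1^2z_2^2 .
$$

The slope of $\ln\mathcal R$ at $t=0$ is thus $3\langle M'\rangle$. If it is nonzero, a point $\gamma>0$ is not a local minimum of $I$.

Suppose then that $\langle M'\rangle=0$. The coefficient of $t^2$ in $\ln\mathcal R$ is

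$$
\tfrac32\langle M''\rangle+6\sigma\langle z^2M'\rangle+3\sigma^2\big[\langle z^2L\rangle^2+\mathbb E(z_1^4-2z_1^2z_2^2)\big]. \tag{15}
$$

Since $z$ is subadditive, $z_1,z_2,z_3$ are the sides of a possibly degenerate triangle. Heron's formula gives

$$
3\,\mathbb E(z_1^4-2z_1^2z_2^2)=\mathbb E\Big[\sum_iz_i^4-2\sum_{i<j}z_i^2z_j^2\Big]=-16\,\mathbb E({\rm area}^2)\le0 .
$$

We drop this term and optimize $\sigma$. The coefficient (15) is then negative provided that

$$
\tfrac12\langle M''\rangle<\frac{\langle z^2M'\rangle^2}{\langle z^2L\rangle^2}. \tag{16}
$$

Let us show that (16) holds whenever $\langle M'\rangle=0$. With $y=\gamma+|\omega|$, Eq. (3) gives

$$
M'=\frac{|\omega|(1-y^2)}{(1+\gamma y)^2},\qquad M''=\frac{2|\omega|(y^3-2y-\gamma)}{(1+\gamma y)^3}. \tag{17}
$$

For $\gamma\ge1$ we have $\langle M'\rangle<0$, so only $0\le\gamma<1$ need be considered. Put $d=1-\gamma^2$ and $b=4\gamma/d$. Using $y/(1+\gamma y)=\alpha(\gamma+z)$ and $1/(1+\gamma y)=\alpha(1-\gamma z)$, we find

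$$
M'=\alpha^2d\,|\omega|\,(1-z^2-bz),
$$

$$
\tfrac12M''=\alpha^3|\omega|\big[d^2z^3+\gamma(7-5\gamma^2)z^2+(10\gamma^2-2)z-\gamma(3-\gamma^2)\big].
$$

In terms of the moments $m_k=\alpha\langle|\omega|z^k\rangle$, the condition $\langle M'\rangle=0$ reads

$$
m_0=m_2+bm_1. \tag{18}
$$

Eliminating $m_0$, we obtain

$$
\tfrac12\langle M''\rangle=\alpha^2d^2\Big[m_3+bm_2-\frac{2(1+3\gamma^4)}{d^3}m_1\Big],\qquad
\langle z^2M'\rangle=-\alpha d\,(m_4+bm_3-m_2). \tag{19}
$$

The coefficient of $m_1$ satisfies

$$
\frac{2(1+3\gamma^4)}{d^3}=2+\frac{2(3\gamma^2+\gamma^6)}{d^3}\ge2+\frac38b^2 .
$$

The virial inequalities control the remaining quantities. We have $M=\alpha|\omega|(\gamma+z)$ and $\omega z_\omega=z(1-\gamma z)$. Hence $\langle C\rangle=m_1$ and, by Eq. (18),

$$
\langle\omega M_\omega\rangle=\gamma m_0+2m_1-\gamma m_2=(2+\gamma b)m_1 .
$$

Inequalities (12) and (13) then give

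$$
m_1\le\tfrac16,\qquad \langle\kappa+\eta|\omega|\rangle_+\le(K+3\gamma b)m_1,\qquad K=\tfrac{21}4. \tag{20}
$$

Now $z^2$ increases with $|\omega|$, while $(\kappa+\eta|\omega|)/|\omega|$ decreases. Chebyshev's inequality with the weight $|\omega|f^2$ therefore yields

$$
\langle z^2(\kappa+\eta|\omega|)\rangle\le\frac{m_2}{m_0}\langle\kappa+\eta|\omega|\rangle_+ .
$$

Since $m_1\ge\gamma m_2$, Eq. (18) implies $m_2/m_0\le1/(1+\gamma b)$. As $K>3$, we conclude that

$$
\langle z^2L\rangle\le m_3+Km_1. \tag{21}
$$

Set $N=m_3/m_1$ and $W=N-1+b\sqrt N$. Hölder's inequality gives $m_2\le N^{1/2}m_1$ and $m_4\ge N^{3/2}m_1$. By Eq. (19),

$$
\tfrac12\langle M''\rangle\le\alpha^2d^2m_1\big(W-1-\tfrac38b^2\big).
$$

If the last factor is negative, (16) is immediate. Otherwise $W\ge1$, and Eqs. (19) and (21) give

$$
\frac{\langle z^2M'\rangle^2}{\langle z^2L\rangle^2}\ge\alpha^2d^2\frac{NW^2}{(N+K)^2}.
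$$

Since $m_1\le1/6$, it suffices to prove

$$
\lambda W^2+\mu(W-N+1)^2-W+1>0,\qquad \lambda=\frac{6N}{(N+K)^2},\quad \mu=\frac3{8N}. \tag{22}
$$

The minimum of the left side over all real $W$ is $\mathcal G/(\lambda+\mu)$, where

$$
\mathcal G=\lambda+\mu(2-N)+\lambda\mu(N-1)^2-\tfrac14 .
$$

For $K=21/4$ and $N>0$,

$$
\begin{aligned}
8N(N+K)^2\mathcal G&=13N^3-\tfrac{69}2N^2-\tfrac{909}{16}N+\tfrac{1323}8\\
&>13N^3-35N^2-57N+165\\
&=13N\big(N-\tfrac52\big)^2+\big(30N^2-\tfrac{553}4N+165\big).
\end{aligned}
$$

The last quadratic is positive because $(553/4)^2<139^2<19800=4\cdot30\cdot165$. This proves (22), and with it (16).

Consequently, if $\langle M'\rangle=0$, then $I(\gamma+t)<I(\gamma)$ for all small $t\ne0$. The argument includes $\gamma=0$, with $t>0$. In particular, no $\gamma>0$ outside $\Theta$ is a local minimum of $I$, even a nonstrict one.

Statement (B) now follows. Since $I$ is continuous and tends to zero, it attains its maximum. The set $\Theta$ is given by

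$$
\kappa\gamma^2-(1-\kappa)\Omega\gamma+\kappa-\Omega^2\le0,\qquad\gamma\ge0, \tag{23}
$$

so it is empty or a compact interval. If it is nonempty, it is the set of maximum points of $I$, by (A). If it is empty, the maximum point is unique, because two such points would enclose a local minimum. On either side of the maximum set, a failure of strict monotonicity would likewise produce an interior local minimum outside $\Theta$. Finally, when $\Theta$ is empty, $\langle M'\rangle<0$ for $\gamma\ge1$ shows that $\gamma_-\le1$.

To prove (C) we examine the Hall end of the curve. If $\theta\ge1$, then $0\in\Theta$ and $\gamma_-=0$. Let therefore $\theta<1$. At $\gamma=0$, Eq. (2) becomes $-\ddot u+\kappa u=u^2$.

For $T=0$ the instanton is $\frac32\kappa/\cosh^2(\sqrt\kappa\,\tau/2)$, with

$$
f\propto\frac{\omega}{\sinh(\pi\omega/\sqrt\kappa)}. \tag{24}
$$

For $T>0$ it is a periodic orbit with least period $\beta$. Such an orbit is $u=\kappa/2-6\wp(\tau+ia/\Omega)$, where the Weierstrass function has periods $\beta$ and $2ia/\Omega$ and invariant $g_2=\kappa^2/12$. The standard expansions [12] are

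$$
g_2=\frac{\Omega^4}{12}\Big[1+240\sum_{n\ge1}\frac{n^3}{e^{2na}-1}\Big],\qquad f_n=\frac{3\Omega^2n}{\sinh na}\quad(n\ge1). \tag{25}
$$

The first fixes $a$ uniquely, as in Eq. (6). The Hall instanton is thus unique.

By Eq. (17), $M'=|\omega|-|\omega|^3$ at $\gamma=0$. We insert Eq. (24) or (25), using at $T=0$

$$
\int_0^\infty\frac{x^k\,dx}{\sinh^2\pi x}=\frac{4\,k!\,\zeta(k)}{(2\pi)^{k+1}} .
$$

In both cases $\langle M'\rangle$ has the sign of $\kappa_*(\theta)-\kappa$. For $\kappa\ge\kappa_*$, the trial function used above gives $I(\gamma)<I(0)$ at small $\gamma>0$, the case of equality being covered by (16). Hence $\gamma_-=0$.

For $\kappa<\kappa_*$ we need a lower bound on $I(\gamma)$. Take instantons along any sequence $\gamma\to0$. They are bounded in every $H^k$ and obey (9), so a subsequence converges in $\|\cdot\|_3$ and $\|\cdot\|_4$. The equation $u=L^{-1}u^2$ gives convergence in $\|\cdot\|_2$, and interpolation gives it in every $H^k$. The limit solves the Hall equation and has $J=6I(0)$, so it is the Hall instanton.

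Now use the instanton at $\gamma$ as a trial function at $\gamma=0$, and conversely. This gives

$$
\big[1-\langle M-\omega^2\rangle_\gamma\big]^{-3}\le\frac{I(\gamma)}{I(0)}\le\big[1+\langle M-\omega^2\rangle_0\big]^3,
$$

where $M$ is taken at $\gamma$ and the subscript indicates the instanton used. For $\gamma\le1$, the ratio $(M-\omega^2)/\gamma$ is bounded by a fixed polynomial in $|\omega|$. Both bounds therefore have the same first-order term, and

$$
\frac{I(\gamma)}{I(0)}=1+3\gamma\,\langle|\omega|-|\omega|^3\rangle_0+o(\gamma). \tag{26}
$$

For $\kappa<\kappa_*$ the slope is positive, so $\gamma_->0$. This completes the proof of (C). The resulting regimes are listed in Table 1.

Let us discuss the threshold. At $T=0$, Eq. (26) becomes

$$
\frac{Q(0)}{Q_0}=\frac56\Big[1-\frac{45\zeta(3)}{2\pi^3}\Big(1-\frac{\kappa}{\kappa_*(0)}\Big)\frac{\sqrt\kappa}{\omega_0\tau_r}+o\Big(\frac1{\omega_0\tau_r}\Big)\Big]. \tag{27}
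$$

The two terms in the slope have different origins. Friction on $u_x$ supplies $|\omega|$ and hinders tunneling. Friction on $u_y$ supplies $-|\omega|^3$ and assists it, because $u_y$ is conjugate to $u_x$ and is imaginary along the instanton. Enhancement of tunneling by a bath coupled to the momentum is known from Ankerhold and Pollak [13], and Maile et al. [14] studied its competition with ordinary friction. The dimensional argument of Refs. [5,7] has the correct sign only below $\kappa_*$. Statement (B) shows that the sign in Eq. (27) decides the shape of the curve at all strengths of friction.

The threshold exceeds unity for every $\theta<1$. To see this, scale the Hall equation to $\kappa=1$, which leaves $\kappa_*(\theta)$ unchanged. Log-convexity of moments and the equation of motion give

$$
\frac1{\kappa_*}=\frac{\langle|\omega|^3\rangle}{\langle|\omega|\rangle}\le\frac{\int\ddot u^2}{\int\dot u^2}=1+\frac{2\int(u-1)\dot u^2}{\int\dot u^2}.
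$$

With $v=u-1$ we have $\dot u^2={\rm const}-v^2-\frac23v^3$. For $v>0$ the speed is thus larger at $-v$ than at $v$. Hence $\int v\dot u^2d\tau=2\int v|\dot u|\,dv<0$, and $\kappa_*>1$.

The minimum therefore exists throughout the range $0<\kappa\le1$ studied in Ref. [5], at every temperature below the Hall crossover. For $\kappa=1$ this confirms the shallow minimum that the formulas of Refs. [6,7] miss.

Equation (6) gives $\kappa_*\to1$ as $\theta\to1$, so the threshold of those formulas is the correct one at the crossover. Their location $\omega_0\tau_r=(1+\kappa)/(1-\kappa)$ also has an exact meaning. By Eq. (23), for $\kappa<1$ it is where the thermal interval first opens, at $\theta=2\sqrt\kappa/(1+\kappa)$.

The depth of the minimum at $T=0$ follows from elementary variational bounds, in the spirit of Ref. [8]. For an even $f\ge0$ put $X=\int_0^\infty f^2d\omega$ and $Y=\int_0^\infty\omega f^2d\omega$. Then $P\ge4\pi(\kappa X+\eta Y)$, and the Cauchy–Schwarz inequality gives

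$$
J=12\pi\int_0^\infty\!\!\int_0^\infty f(\omega)f(\nu)f(\omega+\nu)\,d\omega\,d\nu\le12\pi X\sqrt Y .
$$

Together with $(\kappa X+\eta Y)^3\ge\frac{27}4\kappa^2\eta X^2Y$, these bound $I$ from below.

For an upper bound take $f=e^{-|\omega|/\Omega_c}$, for which $J=3\pi\Omega_c^2$. On $\omega>0$ the function $M/\omega$ is concave, and the weight $\omega f^2$ has mean $\Omega_c$. Jensen's inequality then gives $P\le3\pi\kappa\Omega_c$. Altogether,

$$
\frac\pi2\kappa^2\eta\le I\le\frac{\pi\kappa^3}{2\Omega_c}. \tag{28}
$$

The largest value of $\eta$ is $1/2$. Also $\Omega_c=\kappa[\gamma+1/(\gamma+\Omega_c)]\ge\kappa(2-\Omega_c)$, so $\Omega_c\ge2\kappa/(1+\kappa)$. The smallest rate therefore satisfies

$$
\frac{4\sqrt\kappa}{\pi(1+\kappa)}\le\frac{Q_{\min}}{Q_0}\le\frac{4\sqrt\kappa}\pi. \tag{29}
$$

This fixes $Q_{\min}$ to within 10% for $\kappa=0.1$ and 1% for $\kappa=0.01$. The formula of Ref. [7], normalized there to the Hall limit, gives $5\sqrt\kappa/[3(1+\kappa)]$. It is too large by a factor $5\pi/12\approx1.31$ as $j\to j_c$.

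At the minimum, Eq. (28) also requires $\Omega_c\le2\kappa$. Together with (B), this gives

$$
1-\kappa-\sqrt{2\kappa+\kappa^2}\le\gamma_-\le1 .
$$

The minimum thus moves to $\omega_0\tau_r=1$ as $j\to j_c$, as observed numerically in Ref. [5].

Finally, statement (A) gives the crossover temperature as

$$
k_BT_0=\frac{\hbar V_0}{2\pi\alpha_0R^2}\,\Omega_c .
$$

This expression was found in Ref. [7] from the bifurcation of the static solution. Such a local calculation leaves open whether an instanton of finite amplitude takes over at a higher temperature. Equation (11) excludes this first-order crossover for all $\kappa$ and $\omega_0\tau_r$.

In conclusion, we have determined the shape of the relaxation curve for combined Hall and dissipative tunneling from a cubic well. The curve has at most one minimum, and it dips below the Hall value exactly when $\theta<1$ and $\kappa<\kappa_*(\theta)$. The threshold equals $\pi^2\zeta(3)/5\zeta(5)$ at zero temperature and tends to 1 at the Hall crossover. The results concern the exponent of the escape rate for a massless vortex. The cubic form is generic near $j_c$, while for $\kappa$ of order unity it is a model, and the value of the threshold should be expected to depend on the shape of the barrier.

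---

---

**Table 1.** Behavior of $Q$ as $\omega_0\tau_r$ increases at fixed temperature. Here $\theta_1=2\sqrt\kappa/(1+\kappa)$ for $\kappa<1$, and $\theta_1=1$ for $\kappa\ge1$.

| Temperature | Curvature ratio | Relaxation rate |
|---|---|---|
| $0\le\theta<\theta_1$ | $\kappa<\kappa_*(\theta)$ | Falls to a single minimum at finite $\omega_0\tau_r\ge1$, then rises to the Hall value |
| $0\le\theta<1$ | $\kappa\ge\kappa_*(\theta)$ | Falls strictly to the Hall value |
| $\theta_1\le\theta<1$ | $\kappa<1$ | Falls, equals $k_BT/U_0$ on the interval (23), then rises to the Hall value |
| $\theta\ge1$ | any | Falls to $k_BT/U_0$ and does not rise again |
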